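\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\title{Tropical Integrals on Toric Varieties are Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give one short proof for the convergence criterion and the sector formula
of Borinsky, Sattelberger, Sturmfels and Telen. The tropical integral over a
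cone is the normalized volume which that cone cuts from a star-shaped body.
The body is bounded, and this is the convergence criterion. It meets each
sector in a simplex, and this is the sector formula. We also treat complex
coefficients, and we count the faces of the Newton polytope of the coin model.
\end{abstract}

\section{Introduction}\label{sec1}

Many marginal likelihoods are integrals of a rational function over the
positive part $X_{>0}$ of a toric variety. Borinsky, Sattelberger, Sturmfels
and Telen \cite{BSST} compute them by tropical sampling. Their method rests on
a convergence criterion \cite[Theorem~2.5]{BSST} and on a formula for sector
integrals \cite[Theorem~3.8]{BSST}. We take these as the main result of that
article, and we derive both from a single identity.

The idea can be seen on $X=\PP^1\times\PP^1\times\PP^1$. The uniform prior for
three biased coins is
\[
\frac{t_1t_2t_3}{(1+t_1)^2(1+t_2)^2(1+t_3)^2}\,
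\frac{\dd t_1}{t_1}\wedge\frac{\dd t_2}{t_2}\wedge\frac{\dd t_3}{t_3}.
\]
Replace the denominator by its largest monomial and set $t_j=e^{y_j}$. The
density becomes $e^{-\varphi(y)}$, where $\varphi(y)=|y_1|+|y_2|+|y_3|$. Its
integral is $8$, which is $3!$ times the volume of the octahedron
$\{\varphi\le1\}$. Each of the eight sectors contributes $1$, which is $3!$
times the volume of its tetrahedron. The reason is that $\{\varphi\le r\}$ is
the $r$-fold dilate of the octahedron. This reason applies to every $X$ and
every integrand, even though $\{\varphi\le1\}$ need not be convex.

Several proofs of convergence are known. The one in \cite{BSST} cites Nilsson
and Passare \cite[Theorem~1]{NP}, who use induction on the dimension and a
cover by cones attached to the faces of the Newton polytope. The proofs in
\cite[Section~2.2]{AHL}, \cite{Bor} and \cite[Section~1.2]{MMT}, and the
alternative proof noted in \cite[Section~3]{BSST}, triangulate a normal fan and
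integrate over each simplicial cone. Semenova, Smirnov and Smirnov \cite{SSS}
avoid fans for a monomial numerator and positive coefficients. They repeatedly
insert monomials into the denominator, in order to compare it with a polynomial
supported on a small polytope. That comparison gives finiteness, but not the
sector formula.

Our proof has no induction, no subdivision and no auxiliary polynomial. It
exchanges the order of two integrals, once. The identity it uses is classical
for homogeneous functions; see e.g.\ \cite{Las}. For monomial numerators, it is
also known that the tropical integral is the volume of a polar polytope
\cite{AHL,MMT,Pan}. In \cite{AHL,MMT}, which are closest to this note, that
volume is reached at the end, by adding up sector integrals. Our contribution
is to reverse the order. The volume comes first, for any numerator, and both
theorems are read off from it.

Section~\ref{sec2} fixes coordinates. Section~\ref{sec3} contains the whole
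proof of the two theorems. The other sections are supplements.
Section~\ref{sec4} allows the denominators of \cite{NP}, so that no generality
is lost by dropping that citation, and it proves the converse.
Section~\ref{sec5} gives a complete proof of the remaining theorem of
\cite{BSST}, for which a sketch is offered there. No result of \cite{BSST} or
\cite{NP} is used in our proofs.

\section{Toric Integrals in Logarithmic Coordinates}\label{sec2}

Let $X$ be the toric variety of a complete fan in $\RR^n$. The primitive ray
generators are the columns of an $n\times k$ matrix $V$ of rank $n$. The Cox
coordinates $x_1,\ldots,x_k$ are graded by $\ZZ^k/V^\top\ZZ^n$, and the dense
torus has coordinates $t_j=\prod_i x_i^{V_{ji}}$; see \cite[Chapter~5]{CLS}.
The positive part $X_{>0}$ is the image of $\RR^k_{>0}$.

Write $x=e^z$ and $t=e^y$, so that $y=Vz$. Since $V$ has rank $n$, the
coordinates $y$ identify $X_{>0}$ with $\RR^n$. Multiplying out the forms
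$\dd y_j=\sum_iV_{ji}\,\dd x_i/x_i$ gives the canonical form:
\[
\Omega_X\,=\,\sum_{|I|=n}\det(V_I)\bigwedge_{i\in I}\frac{\dd x_i}{x_i}
\,=\,\dd y_1\wedge\cdots\wedge\dd y_n .
\]
We orient $X_{>0}$ so that this is Lebesgue measure $\dd y$.

Let $f$ and $g$ be nonzero homogeneous polynomials of the same degree in the
Cox coordinates. All their exponents have the form $c+V^\top a$, for one fixed
$c\in\ZZ^k$. Hence $f=x^c\hat f(t)$ and $g=x^c\hat g(t)$ for Laurent
polynomials $\hat f$ and $\hat g$. The injective map $a\mapsto c+V^\top a$
carries the Newton polytopes $\cN(\hat f),\cN(\hat g)$ onto $\cN(f),\cN(g)$.
The hypothesis in \cite{BSST} is
\begin{equation}\label{H}
\dim\cN(g)=n\qquad\text{and}\qquad\cN(f)\subset\operatorname{relint}\cN(g).
\tag{H}
\end{equation}
Equivalently, $\cN(\hat f)$ lies in the interior of $\cN(\hat g)$ in $\RR^n$.

Let $h_f(y)=\max\{a\cdot y: a\in\cN(\hat f)\}$ be the support function, and
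define $h_g$ likewise. The tropical approximation
$f^\tr(x)=\max_{\nu\in\supp(f)}x^\nu$ equals $x^ce^{h_f(y)}$. Therefore
\begin{equation}\label{eq:phi}
\frac{f^\tr}{g^\tr}\,=\,e^{-\varphi(y)},\qquad\text{where}\quad
\varphi\,=\,h_g-h_f .
\end{equation}
The function $\varphi$ is continuous, and $\varphi(ry)=r\varphi(y)$ for
$r\ge0$. Our body is
\[
\cB\,=\,\{\,y\in\RR^n:\varphi(y)\le1\,\}.
\]

\section{Convergence and Sector Integrals}\label{sec3}

In this section $f$ and $g$ have positive coefficients, as in \cite{BSST}.

\begin{lemma}\label{lem:vol}
Assume \eqref{H}. Then $\varphi(y)>0$ for $y\ne0$, the body $\cB$ is compact,
and every closed cone $C\subseteq\RR^n$ satisfies
\begin{equation}\label{eq:vol}
\int_C e^{-\varphi(y)}\,\dd y\,=\,n!\,\vol(C\cap\cB).
\end{equation}
\end{lemma}

\begin{proof}
A nonzero linear form does not attain its maximum over $\cN(\hat g)$ at an
interior point, so $h_g(y)>h_f(y)$ for $y\ne0$. Thus $\varphi$ has a positive
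minimum on the unit sphere, and $\cB$ is compact by homogeneity. Write
$e^{-\varphi(y)}=\int_{\varphi(y)}^\infty e^{-r}\,\dd r$ and integrate over $y$
first. Since $\{y\in C:\varphi(y)\le r\}=r\,(C\cap\cB)$ for $r>0$, we get
\[
\int_C e^{-\varphi(y)}\,\dd y
\,=\,\int_0^\infty e^{-r}\,r^n\vol(C\cap\cB)\,\dd r
\,=\,n!\,\vol(C\cap\cB).\qedhere
\]
\end{proof}

The convergence criterion is the case $C=\RR^n$.

\begin{theorem}\label{thm:conv}
If \eqref{H} holds, then the integral $\,\cI=\int_{X_{>0}}(f/g)\,\Omega_X$
converges.
\end{theorem}

\begin{proof}
Let $A$ be the sum of the coefficients of $f$, and let $B$ be the smallest
coefficient of $g$. Then $f\le Af^\tr$ and $g\ge Bg^\tr$ on $\RR^k_{>0}$. By
\eqref{eq:phi} and \eqref{eq:vol}, we have
$\,\cI\le(A/B)\,n!\,\vol(\cB)<\infty$.
\end{proof}

We now recall the sectors. Let $\sigma\subset\RR^k/\ker V$ be a maximal cone in
a simplicial refinement of the normal fan of $\cN(f)+\cN(g)$. By the definition
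of that fan, there are vertices $\nu_f$ of $\cN(f)$ and $\nu_g$ of $\cN(g)$ at
which all linear forms $z\in\sigma$ are maximized. Put
$\delta_\sigma=\nu_g-\nu_f$. Let $W=[w_1\,\cdots\,w_n]$ be a $k\times n$ matrix
whose columns generate $\sigma$, ordered so that $\det(VW)>0$. The sector
$\operatorname{Exp}(\sigma)\subset X_{>0}$ consists of the points with Cox
coordinates $e^z$ for $z\in\sigma$.

\begin{theorem}\label{thm:sector}
If \eqref{H} holds, then $w_\ell\cdot\delta_\sigma>0$ for all $\ell$, and
\[
\int_{\operatorname{Exp}(\sigma)}\frac{f^\tr}{g^\tr}\,\Omega_X
\,=\,\frac{\det(VW)}{\prod_{\ell=1}^n w_\ell\cdot\delta_\sigma}.
\]
\end{theorem}

\begin{proof}
In the coordinates $y$, the sector is the cone $C=V\sigma$. By \eqref{eq:phi},
we have $\varphi(Vz)=z\cdot\delta_\sigma$ for $z\in\sigma$. In particular,
$w_\ell\cdot\delta_\sigma=\varphi(Vw_\ell)>0$. Hence $C\cap\cB$ is the simplex
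with vertices $0$ and $Vw_\ell/(w_\ell\cdot\delta_\sigma)$ for
$\ell=1,\ldots,n$. In \eqref{eq:vol}, $n!$ times its volume is the determinant
of these $n$ vectors.
\end{proof}

\begin{example}[Pentagon]
The polynomials in \cite[Example~4.4]{BSST} dehomogenize to
\[
\hat f=2+3t_2+5t_1^{-1}t_2^{-1}\quad\text{and}\quad
\hat g=7t_1+11t_1t_2^2+13t_1^{-1}t_2+17t_1^{-2}t_2^{-2}.
\]
Here $\cB$ is the nonconvex hexagon with consecutive vertices
\[
(1,0),\ \ (-1,2),\ \ (-1,\tfrac12),\ \ (-\tfrac32,\tfrac12),\ \ (2,-3),\ \ (1,-1).
\]
The determinants of neighboring vertices are
$2,\frac32,\frac14,\frac72,1,1$. These are the six sector integrals. Their sum
$\frac{37}{4}$ is twice the area of $\cB$.
\end{example}

\begin{remark}
The body also describes the tropical distribution. With a bounded measurable
test function $\psi$ inserted, the computation in Lemma~\ref{lem:vol} reads
\[
\int_{\RR^n}\psi(y)\,e^{-\varphi(y)}\,\dd y
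\,=\,\int_0^\infty r^ne^{-r}\int_{\cB}\psi(rv)\,\dd v\,\dd r .
\]
So, if $v$ is uniform on $\cB$ and $r$ is independent with density
$r^ne^{-r}/n!$, then $y=rv$ is a sample from the tropical density. For norms,
this way of sampling appears in \cite{HT}.
\end{remark}

\section{Complex Coefficients}\label{sec4}

We now allow $f$ and $g$ to have complex coefficients. Write
$\hat g=\sum_b g_bt^b$. For a nonempty face $F$ of $\cN(\hat g)$, possibly the
whole polytope, let $\hat g_F$ be the sum of the terms with $b\in F$. Following
\cite{NP}, we call $g$ \emph{completely non-vanishing} if no $\hat g_F$ has a
zero in $\RR^n_{>0}$.

Positivity of $g$ entered Theorem~\ref{thm:conv} only through the inequality
$g\ge Bg^\tr$. Its substitute is \cite[Theorem~8]{Bor}, an estimate of a type
that goes back to Mikhailov and Gindikin; see \cite{Gin}. We prove it by the
limit argument that is familiar from closures of toric models \cite{GMS}.

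\begin{lemma}\label{lem:lower}
If $g$ is completely non-vanishing, then there is a constant $B>0$ such that
$|\hat g(e^y)|\ge Be^{h_g(y)}$ for all $y\in\RR^n$.
\end{lemma}

\begin{proof}
Otherwise there are points $y^{(i)}$ such that the affine functions
$\lambda_i(b)=b\cdot y^{(i)}-h_g(y^{(i)})$ satisfy
$\sum_bg_be^{\lambda_i(b)}\to0$. Pass to a subsequence on which $\lambda_i(b)$
converges in $[-\infty,0]$ for each $b\in\supp(\hat g)$. Let $S$ be the set of
those $b$ whose limit is finite. It is nonempty because
$\max_b\lambda_i(b)=0$.

Restriction to $S$ is a linear map on the space of affine functions on $\RR^n$.
Apply a linear right inverse, defined on its image, to the convergent sequence
$\lambda_i|_S$. This gives affine functions $\mu_i$ that agree with $\lambda_i$
on $S$ and converge to an affine function $\mu(b)=\mu(0)+b\cdot y$. For large
$i$, the difference $\lambda_i-\mu_i$ is zero on $S$ and negative on the rest
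of $\supp(\hat g)$. Hence $S=F\cap\supp(\hat g)$ for a face $F$. In the limit,
$0=\sum_{b\in S}g_be^{\mu(b)}=e^{\mu(0)}\hat g_F(e^y)$, a contradiction.
\end{proof}

The converse of Theorem~\ref{thm:conv} is asserted for positive coefficients in
\cite[Remark~2.6]{BSST}, and proved for monomial numerators in \cite{AHL,MMT}.
With mixed signs, one must exclude cancellation among the terms of $f$. For
Feynman integrals, its absence is conjectured in \cite{CKN}, with a supporting
argument. For absolute convergence of rational integrands, it follows by
averaging over a cube.

\begin{theorem}\label{thm:complex}
If $g$ is completely non-vanishing and \eqref{H} holds, then $\cI$ converges
absolutely. If \eqref{H} fails, then $\cI$ does not converge absolutely, for
any nonzero coefficients of $f$ and $g$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:vol} depends only on the Newton polytopes. By
Lemma~\ref{lem:lower}, $|f/g|$ is at most a constant times $e^{-\varphi}$. This
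proves the first statement.

For the second, let $D=[0,1]^n$. We have
$\hat f(e^{y+v})=\sum_a(f_ae^{a\cdot y})\,e^{a\cdot v}$. The functions
$e^{a\cdot v}$ are linearly independent on $D$, and all norms on their span are
equivalent. So the integral of $|\hat f(e^{y+v})|$ over $v\in D$ is at least a
positive constant times $e^{h_f(y)}$. On the same cube, $|\hat g(e^{y+v})|$ is
at most a constant times $e^{h_g(y)}$. Hence there is $\kappa>0$ with
\[
\int_{y+D}|f/g|\;\Omega_X\,\ge\,\kappa\,e^{-\varphi(y)}
\qquad\text{for all }y\in\RR^n .
\]
If \eqref{H} fails, then some $a\in\cN(\hat f)$ is not interior to
$\cN(\hat g)$. Choose $u\ne0$ with $h_g(u)\le a\cdot u$. Then
$\varphi(ru)\le0$ for all $r\ge0$. Among the cubes $ru+D$ there are infinitely
many pairwise disjoint ones, and each contributes at least $\kappa$.
\end{proof}

\section{The Coin Model}\label{sec5}

Fix $m\ge1$. The coin model of \cite{BSST} lives on
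$\PP^1\times\PP^1\times\PP^1$. Up to binomial coefficients, its probabilities
are $P_\ell/Q$ for $\ell=0,\ldots,m$, where
\begin{align*}
Q&=(x_0+x_1)(s_0+s_1)^m(t_0+t_1)^m,\\
P_\ell&=x_0s_0^\ell s_1^{m-\ell}(t_0+t_1)^m+x_1t_0^\ell t_1^{m-\ell}(s_0+s_1)^m .
\end{align*}
Its sectors come from the $3$-polytope
$\Pi=\cN(Q)+\cN(P_0)+\cdots+\cN(P_m)$. The next statement is
\cite[Theorem~5.8]{BSST}. The sketch given there lists faces by binary strings.
We read them off from support functions.

\begin{theorem}
The numbers of vertices, edges and facets of $\,\Pi$ are $8m+8$, $14m+12$ and
$6m+6$. Every vertex of the cube $\cN(Q)$ occurs as a summand in exactly $m+1$
vertices of $\,\Pi$. The facets are two $(2m+2)$-gons, four pentagons and $6m$
quadrilaterals.
\end{theorem}

We use two standard facts on normal fans \cite[Chapter~7]{Zie}. First, the
points of the unit sphere where the support function of a $3$-polytope is not
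locally linear form the dual graph. Its regions, arcs and nodes correspond to
vertices, edges and facets, and the degree of a node is the number of sides of
its facet. Second, this set for a Minkowski sum is the union of the sets for
the summands.

\begin{proof}
Set $x_0=s_1=t_1=1$, give $x_1,s_0,t_0$ the weights $\alpha,\beta,\gamma$, and
write $r^+=\max(r,0)$. The support functions of $Q$ and $P_\ell$ are
\[
\alpha^++m\beta^++m\gamma^+\quad\text{and}\quad
\ell\beta+m\gamma^++(\alpha-\eta_\ell)^+,
\quad\text{where }\ \eta_\ell=\ell(\beta-\gamma)+m(\gamma^+-\beta^+).
\]
So the dual graph of $\Pi$ is the union of the equator $\alpha=0$, the four
meridians given by $\beta\gamma=0$, and the $m+1$ closed curves
$\alpha=\eta_\ell$. Two of these curves meet only where $\beta=\gamma$ and
$\alpha=0$. On the four quadrants of the $(\beta,\gamma)$-plane we have
\[
\begin{array}{c|cccc}
\text{signs of }(\beta,\gamma)&(+,+)&(-,-)&(+,-)&(-,+)\\ \hline
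\eta_\ell&(m-\ell)(\gamma-\beta)&\ell(\beta-\gamma)&
-(m-\ell)\beta-\ell\gamma&\ell\beta+(m-\ell)\gamma
\end{array}
\]
Over the first two quadrants, the equator coincides with one of the curves.
Over each open mixed quadrant, it crosses the curves with $0<\ell<m$ once and
misses the other two. Thus the nodes are:
\begin{itemize}
\item the two poles, of degree $4$;
\item the two points with $\beta=\gamma$ and $\alpha=0$, of degree $2m+2$;
\item the $2(m-1)$ crossings over the mixed quadrants, of degree $4$;
\item the $m+1$ points where the curves cross each of the four meridians. These
have degree $4$, except for the one on the equator, which receives a fifth arc
from the adjacent mixed quadrant.
\end{itemize}
This gives the stated facets. The degrees sum to $28m+24$, so there are $14m+12$
edges.

Finally, the table shows that each open octant is entered by exactly $m$ of the
surfaces $\alpha=\eta_\ell$. Inside the octant, they are pairwise disjoint plane
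sections, so they cut it into $m+1$ regions. The octants are the normal cones
at the vertices of $\cN(Q)$. This proves both claims about vertices.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AHL} N.~Arkani-Hamed, S.~He and T.~Lam,
\emph{Stringy canonical forms}, J. High Energy Phys. 02 (2021), 069.

\bibitem{Bor} M.~Borinsky,
\emph{Tropical Monte Carlo quadrature for Feynman integrals},
Ann. Inst. Henri Poincar\'e D 10 (2023), arXiv:2008.12310.

\bibitem{BSST} M.~Borinsky, A.-L.~Sattelberger, B.~Sturmfels and S.~Telen,
\emph{Bayesian integrals on toric varieties},
SIAM J. Appl. Algebra Geom. 7 (2023), arXiv:2204.06414.

\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck,
\emph{Toric Varieties}, American Mathematical Society, 2011.

\bibitem{CKN} L.~de~la~Cruz, D.~A.~Kosower and P.~P.~Novichkov,
\emph{Finite integrals from Feynman polytopes}, arXiv:2410.18014.

\bibitem{GMS} D.~Geiger, C.~Meek and B.~Sturmfels,
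\emph{On the toric algebra of graphical models},
Ann. Statist. 34 (2006), 1463--1492.

\bibitem{Gin} S.~G.~Gindikin,
\emph{Energy estimates connected with the Newton polyhedron},
Trans. Moscow Math. Soc. 31 (1974).

\bibitem{HT} M.~Hardt and K.~Talwar,
\emph{On the geometry of differential privacy}, Proceedings of STOC 2010.

\bibitem{Las} J.~B.~Lasserre,
\emph{Level sets and non-Gaussian integrals of positively homogeneous functions},
Int. Game Theory Rev. 17 (2015).

\bibitem{MMT} S.-J.~Matsubara-Heo, S.~Mizera and S.~Telen,
\emph{Four lectures on Euler integrals}, arXiv:2306.13578.

\bibitem{NP} L.~Nilsson and M.~Passare,
\emph{Mellin transforms of multivariate rational functions},
J. Geom. Anal. 23 (2013), 24--46.

\bibitem{Pan} E.~Panzer,
\emph{Hepp's bound for Feynman graphs and matroids},
Ann. Inst. Henri Poincar\'e D 10 (2023), arXiv:1908.09820.

\bibitem{SSS} T.~Yu.~Semenova, A.~V.~Smirnov and V.~A.~Smirnov,
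\emph{On the status of expansion by regions},
Eur. Phys. J. C 79 (2019), arXiv:1809.04325.

\bibitem{Zie} G.~M.~Ziegler, \emph{Lectures on Polytopes}, Springer, 1995.

\end{thebibliography}
\end{document}
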